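\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\ind}{{\rm ind}}

\begin{document}

\begin{center}
{\Large\bf Gauge-Fermion Unification\\[1ex] and the Number of Families}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study 6-dimensional ${\cal N}=(1,1)$ supersymmetric gauge theory on $M^4\times T^2/Z_n$ for an arbitrary simple gauge group, with arbitrary Wilson lines in the gauge and $R$ symmetries which preserve ${\cal N}=1$ supersymmetry. We assume that $SU(3)_C\times SU(2)_L$ is embedded at level one, and that the anomalies at each fixed point are cancelled by $SU(3)_C\times SU(2)_L$ singlets without the Green-Schwarz mechanism. We prove that chiral families can then arise from the vector multiplet only if the gauge group is $E_8$. Their number is 3 on $T^2/Z_6$, 3 or 9 on $T^2/Z_3$, and 4 or 8 on $T^2/Z_4$. We find all the three-family backgrounds. In each of them the chiral zero modes are exactly one $({\bf 27},{\bf 3})$ of $E_6\times SU(3)_F$, and a single brane multiplet $({\bf 1},\overline{\bf 10})$ cancels all the localized gauge anomalies. In Model I, this multiplet also breaks the flavour symmetry and generates the Yukawa couplings. In Model II, an $R$ symmetry Wilson line allows the bulk gauge interaction to give a rank one up-quark mass matrix with $y_t=g$.
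\end{abstract}

\section{Introduction}

Supersymmetric Grand Unified Theories account for the quantum numbers within one family of quarks and leptons. They leave the number of families free, and any flavour symmetry has to be added by hand. Gauge-fermion unification tries to remove this freedom. The vector multiplet of 6-dimensional ${\cal N}=(1,1)$ supersymmetry contains three adjoint chiral multiplets, and their zero modes on an orbifold can be identified with the Standard Model fermions.

Watari and Yanagida used this idea to triplicate part of a family on $T^2/Z_3$~\cite{WY}. Li obtained three complete ${\bf 16}$s from $E_6\to SO(10)\times U(1)_X$, with the $R$ symmetry as flavour symmetry~\cite{Li}. Gogoladze, Lee, Mimura and Shafi developed an $SU(8)$ model in which the Higgs doublets are zero modes as well~\cite{GLMS}. Three families have also been extracted from $E_7$ and $E_8$ on conifolds~\cite{HR} and on 8- or 10-dimensional orbifolds~\cite{MN,AAK}. In a 6-dimensional theory with chiral supersymmetry, Babu, Barr and Kyae found the zero modes $({\bf 27},{\bf 3})$ from $E_8$, and noted that their 4-dimensional anomaly is cancelled by one $({\bf 1},\overline{\bf 10})$~\cite{BBK}.

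In these constructions the gauge group and the twist are selected so that three families appear, and other choices give other numbers. Moreover, the vector multiplet does not supply all the chiral coloured matter. The models of Refs.~\cite{Li,GLMS} have mixed $U(1)$ anomalies at the fixed points. These require either a Green-Schwarz mechanism, or additional coloured brane fields which are chiral under the extra $U(1)$ symmetries. The model of Ref.~\cite{BBK} needs a Green-Schwarz mechanism already in the bulk. This leaves three questions.\\

(1) Is there a three-family model, free of gauge anomalies in the bulk and at each fixed point, in which all the chiral coloured matter comes from the vector multiplet?\\

(2) If so, does this requirement determine the number of families?\\

(3) Does it determine the gauge group and the flavour symmetry?\\

In this paper, we answer these questions for every simple bulk gauge group $G$, and for every flat background on $T^2/Z_n$ which preserves ${\cal N}=1$ supersymmetry. We make two assumptions.

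\begin{itemize}
\item[(A)] $SU(3)_C\times SU(2)_L$ is unbroken and is embedded at level one, {\it i.e.}, it is a regular subgroup generated by long roots of $G$. This is the usual embedding, which gives $g_3=g_2=g$.
\item[(B)] At each fixed point, the gauge anomalies cancel between the bulk vector multiplet and the brane chiral multiplets. The latter consist of a self-conjugate representation of the gauge group at that point, together with $SU(3)_C\times SU(2)_L$ singlets.
\end{itemize}

Assumption (B) allows any vector-like Higgs or messenger sector. We define the number of families $N_F$ as the number of massless $({\bf 3},{\bf 2})$ multiplets minus the number of massless $(\bar{\bf 3},{\bf 2})$ multiplets. We do not assume anything else about the spectrum. Our main result is the following.\\

\noindent{\bf Theorem.} {\it Suppose that (A) and (B) hold and $N_F\neq0$. Then $G=E_8$, $n\neq 2$, and}
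\begin{equation}
|N_F|=3~{\rm or}~9~~{\rm on}~T^2/Z_3~,\qquad
4~{\rm or}~8~~{\rm on}~T^2/Z_4~,\qquad
3~~{\rm on}~T^2/Z_6~.
\label{main}
\end{equation}
{\it All these values occur. If $|N_F|=3$, the background is, up to equivalence and charge conjugation, one of those in Eqs.~(\ref{modelI}) and (\ref{modelII}). The bulk anomaly is then localized at a single fixed point, where the gauge group is $E_6\times SU(3)_F$. The chiral zero modes are exactly the components of one $({\bf 27},{\bf 3})$.}\\

Thus three is the smallest possible number of families, and it is the only possible number on $T^2/Z_6$. The family group $SU(3)_F$ and the absence of chiral exotics are consequences. Dobrescu and Poppitz obtained $N_F\equiv0$ mod 3 from 6-dimensional global anomalies, with the Standard Model gauge group and bulk fermions as input~\cite{DP}. Our constraint comes from perturbative anomalies at the fixed points, and it also selects the gauge group and the matter representations.

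The paper is organized as follows. In Section 2, we give the general boundary conditions, and express the anomalies and $N_F$ through data at the fixed points. In Section 3, we solve the anomaly conditions. The three-family models are discussed in Section 4, and we comment on the other solutions in Section 5. Section 6 contains our discussions and conclusions.

\section{6-Dimensional ${\cal N}=(1,1)$ Gauge Theory on $M^4\times T^2/Z_n$}

\subsection{General Boundary Conditions}

Let $\Gamma$ be the group generated by the lattice translations and the rotation $z\to e^{2\pi i/n}z$. Let $\kappa(\gamma)$ be the phase by which $\gamma\in\Gamma$ rotates the plane. The group $\Gamma$ is generated by the rotations $\gamma_p$ through $2\pi/m_p$ about the inequivalent fixed points, with the relations
\begin{equation}
\gamma_p^{m_p}=1~,\qquad \gamma_1\gamma_2\cdots=1~.
\end{equation}
The orders $m_p$ are $(2,2,2,2)$, $(3,3,3)$, $(4,4,2)$ and $(6,3,2)$ for $n=2,3,4,6$. In each case $\sum_p(1-1/m_p)=2$.

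In ${\cal N}=1$ language, the bulk fields are a vector multiplet $V$ and three chiral multiplets $\Sigma_i$, all valued in the Lie algebra $\g$ of $G$. The field $\Sigma_1$ contains the extra components of the gauge field, and the superpotential is proportional to $\Tr(\Sigma_3\partial\Sigma_2-\Sigma_1[\Sigma_2,\Sigma_3]/\sqrt2)$~\cite{AGW}. The bulk theory is non-chiral, so it has no anomaly.

To preserve a supercharge, the twist in one $SU(2)$ factor of the $R$ symmetry must compensate the rotation. The twist in the other factor is arbitrary. Therefore, the general boundary conditions are
\begin{gather}
V(\gamma z)=\rho(\gamma)V(z)~,\qquad
\Sigma_1(\gamma z)=\kappa(\gamma)^{-1}\rho(\gamma)\Sigma_1(z)~,\nonumber\\
\binom{\Sigma_2}{\Sigma_3}(\gamma z)=r(\gamma)\otimes\rho(\gamma)\binom{\Sigma_2}{\Sigma_3}(z)~,
\label{bc}
\end{gather}
where $\rho:\Gamma\to{\rm Aut}(G)$ and $r:\Gamma\to U(2)$ are homomorphisms with $\det r=\kappa$. They may be non-abelian, and $\rho$ may involve outer automorphisms. We expand around $\Sigma_i=0$, since a flat background for $\Sigma_1$ can be absorbed into $\rho$. The zero modes are the constant solutions of Eq.~(\ref{bc}). The twists of Ref.~\cite{Li} are the special case where $\rho$ is trivial on translations and
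\begin{equation}
r=\diag(\kappa^{-1-k},\kappa^{2+k})~.
\label{rk}
\end{equation}

We will use a standard fact about the representations of $\Gamma$.

\begin{itemize}
\item[(F)] An irreducible unitary representation of $\Gamma$ is induced from a character of a subgroup containing the translations. So it is a sum of $d$ lines, where $d$ divides $n$, and a rotation through $2\pi/n$ permutes these lines cyclically. The eigenvalues of that rotation are a common phase times all the $d$-th roots of unity.
\end{itemize}

Now fix a point $p$ of order $m$, and put $\zeta=e^{2\pi i/m}$ and $\sigma_p=\rho(\gamma_p)$. Let $\g_x$ be the eigenspace of $\sigma_p$ with eigenvalue $\zeta^x$, where $x$ is taken mod $m$. We call $x$ the degree. The gauge group $G_p$ at this point has Lie algebra $\g_0$, and $\g_{-x}$ is conjugate to $\g_x$. We write the eigenvalues of $r(\gamma_p)$ as $\zeta^{-a}$ and $\zeta^{-b}$, with
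\begin{equation}
0\le a\le b~,\qquad a+b=m-1~.
\end{equation}
Either $a=0$, or $(m,a)$ is one of $(3,1)$, $(4,1)$, $(6,1)$ and $(6,2)$.

\subsection{Anomalies at the Fixed Points}

Let ${\cal A}(R)$ be the gauge and gauge-gravitational anomaly of a left-handed 4-dimensional fermion in the representation $R$ of $G_p$. We use the following result~\cite{vG} (see Ref.~\cite{SS} for a review). Consider a 6-dimensional Weyl fermion whose left-handed component is in $R$ and obeys $\psi(\zeta z)=\zeta^{\pm j}\psi(z)$ near $p$. The sign is fixed by the 6-dimensional chirality: it is $+$ if the zero mode equation is $\bar\partial\psi=0$, and $-$ if it is $\partial\psi=0$. This fermion contributes $w(j){\cal A}(R)$ to the anomaly at $p$, where
\begin{equation}
w(j)=\frac{m-1-2j}{2m}\qquad (0\le j\le m-1)~.
\end{equation}
We extend $w$ periodically, so that $w(-1-j)=-w(j)$.

Our theory has two such fermions, with opposite chiralities. One consists of the fermions in $V$ and $\Sigma_1$, and its part in $\g_x$ has $j=x$. The other consists of the fermions in $\Sigma_2$ and $\Sigma_3$, and its part in $\g_x$ has $j=a-x$. So the coefficient of ${\cal A}(\g_x)$ is
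\begin{equation}
c(x)=w(x)+w(a-x)=-\frac{a+1}{m}+
\begin{cases}1&{\rm for}~0\le x\le a~,\\ 0&{\rm for}~a<x\le m-1~.\end{cases}
\label{cx}
\end{equation}
The constant term drops out because $\g$ is real, and ${\cal A}(\g_0)=0$ for the same reason. Thus the anomaly at $p$ is
\begin{equation}
{\cal A}_p={\cal A}(M_p)~,\qquad M_p=\g_1\oplus\cdots\oplus\g_a~.
\label{local}
\end{equation}
It vanishes identically if $a=0$. For the $E_6$ model on $T^2/Z_3$, Eq.~(\ref{local}) gives one $({\bf 16},-3)$ at each fixed point, in agreement with Ref.~\cite{Li}.

It is convenient to define the odd function
\begin{equation}
\mu(x)=c(x)-c(-x)=
\begin{cases}+1&{\rm for}~x\equiv1,\dots,a~,\\ -1&{\rm for}~x\equiv-1,\dots,-a~,\\ 0&{\rm otherwise}~.\end{cases}
\end{equation}
A conjugate pair $R\oplus\overline R$ in $\g$, with $R$ of degree $x$, contributes $\mu(x){\cal A}(R)$ to ${\cal A}_p$.

\subsection{The Number of Families}

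The same function $\mu$ counts the families. For a unitary representation $E$ of $\Gamma$, let $E^\Gamma$ be its invariant subspace, and let $E_j^{(p)}$ be the eigenspace of $\gamma_p$ with eigenvalue $\zeta^j$. The Riemann-Roch theorem on the orbifold~\cite{Kawasaki} gives
\begin{equation}
\ind E\equiv\dim E^\Gamma-\dim(E\otimes\kappa)^\Gamma=\sum_p\sum_j w(j)\dim E^{(p)}_j~,
\label{RR}
\end{equation}
where $w$ is evaluated with $m=m_p$. Indeed, the equivariant holomorphic functions with values in $E$ define a vector bundle on the sphere $\mathbb{C}/\Gamma$. By flatness, its degree is $-\sum_{p,j}(j/m_p)\dim E_j^{(p)}$. Its zeroth and first cohomologies are the invariant constant functions and the invariant constant $(0,1)$-forms. The index is the rank plus the degree, and $\sum_p(1-1/m_p)=2$ turns this into Eq.~(\ref{RR}).

By (A), $\rho(\Gamma)$ commutes with $SU(3)_C\times SU(2)_L$. So it acts on the multiplicity space $K$ of the $({\bf 3},{\bf 2})$ in $\g$, and the multiplicity space of the $(\bar{\bf 3},{\bf 2})$ is $K^*$. By (B), the brane fields do not contribute to $N_F$. Using $r^*\cong r\otimes\kappa^{-1}$, we obtain
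\begin{align}
N_F&=\dim(K\otimes\kappa^{-1})^\Gamma+\dim(K\otimes r)^\Gamma
-\dim(K\otimes\kappa)^\Gamma-\dim(K\otimes r\otimes\kappa^{-1})^\Gamma\nonumber\\
&=\ind K+\ind(K\otimes\kappa^{-1})-\ind(K\otimes r\otimes\kappa^{-1})~.
\end{align}
According to Eq.~(\ref{RR}), a vector in $K$ of degree $x$ at $p$ contributes
\begin{equation}
w(x)+w(x-1)-w(x-a-1)-w(x-b-1)=c(x)-c(-x)=\mu(x)~.
\end{equation}
Therefore, if $x_i$ are the degrees of $\sigma_p$ on $K$,
\begin{equation}
N_F=\sum_pN_p~,\qquad N_p=\sum_i\mu(x_i)~.
\label{NF}
\end{equation}

\section{Anomaly Cancellations and the Bulk Gauge Group}

Let $T$ be a generator of $SU(3)_C$ or $SU(2)_L$, and let $X$ be any generator of $G_p$. The trace of $XT^2$ vanishes on a self-conjugate representation, and also on the $SU(3)_C\times SU(2)_L$ singlets. So (B) and Eq.~(\ref{local}) require
\begin{equation}
\Tr_{M_p}XT^2=0
\label{cond}
\end{equation}
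at every fixed point. We first solve this condition at one point, and then combine the points.

\subsection{Gauge Groups other than $E_8$}

We show that $N_p=0$ unless $G=E_8$. The long roots of $Sp(2M)$, $G_2$ and $F_4$ contain no subsystem $A_2+A_1$, so these groups are excluded by (A). In the other groups, this subsystem is unique up to automorphisms when it exists~\cite{Dynkin}. The branching rules below can be found from Ref.~\cite{Slansky}.\\

I. $SU(M)$ and $SO(M)$.\\

Up to singlets, the defining representation is $({\bf 3},{\bf 1})\oplus({\bf 1},{\bf 2})$ for $SU(M)$. For $SO(M)$ it is this sum plus its conjugate, so $M\ge10$. An outer automorphism of $SU(M)$ exchanges ${\bf M}$ and $\overline{\bf M}$, and cannot commute with $SU(3)_C$. Hence $\sigma_p$ is conjugation by a unitary or orthogonal matrix which commutes with $SU(3)_C\times SU(2)_L$.

Let $B$ be $+1$ on the colour triplet, $-1$ on the antitriplet if it is present, and $0$ on the rest. For $SU(M)$ we subtract the trace, which does not change the adjoint action. Then $B$ commutes with $\sigma_p$. The only $SU(2)_L$ non-singlets in $\g$ which carry $B$ are the $({\bf 3},{\bf 2})$ with $B=1$ and their conjugates. Taking $T$ to be the third component of weak isospin, we find
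\begin{equation}
\Tr_{M_p}BT^2=\tfrac32N_p~.
\end{equation}
So $N_p=0$.\\

II. $E_6$ and $E_7$.\\

The commutant of $SU(3)_C\times SU(2)_L$ is $SU(q)\times U(1)$, with $q=3$ for $E_6$ and $q=4$ for $E_7$. Apart from the adjoint of the subgroup, we have
\begin{align}
{\bf 78}&\supset({\bf 3},{\bf 2},{\bf 3})\oplus(\bar{\bf 3},{\bf 1},\bar{\bf 3})\oplus({\bf 1},{\bf 2},{\bf 1})\oplus{\rm c.c.}~,\\
{\bf 133}&\supset({\bf 3},{\bf 2},{\bf 4})\oplus(\bar{\bf 3},{\bf 1},{\bf 6})\oplus({\bf 1},{\bf 2},\bar{\bf 4})\oplus({\bf 3},{\bf 1},{\bf 1})\oplus{\rm c.c.}~,
\end{align}
where the successive terms have $U(1)$ charges $1,2,\dots$. The commutant acts on $K$ as the full $U(q)$. If we diagonalize $\sigma_p$ on $K$, then every traceless $X=\diag(t_1,\dots,t_q)$ is a generator of $G_p$. With $T$ in $SU(2)_L$, Eq.~(\ref{cond}) becomes
\begin{equation}
\sum_i3\mu(x_i)\,t_i=0~~(E_6)~,\qquad
\sum_i\left[3\mu(x_i)-\mu(y_i)\right]t_i=0~~(E_7)~,
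\end{equation}
where $y_i$ are the degrees of the $({\bf 1},{\bf 2},\bar{\bf 4})$. So the coefficient of $t_i$ does not depend on $i$. Because $|\mu|\le1$, all the $\mu(x_i)$ are equal.

If they are non-zero, the quark doublets contribute $\pm2q$ to the $[SU(3)_C]^3$ anomaly. The other triplets contribute at most 3 in absolute value for $E_6$, and at most 7 for $E_7$. Since $6>3$ and $8>7$, this anomaly cannot vanish. So again $N_p=0$.

\subsection{The Twists of $E_8$}

The centralizer of $SU(3)_C\times SU(2)_L$ in $E_8$ is $SU(6)$, and
\begin{equation}
{\bf 248}=({\bf 8},{\bf 1},{\bf 1})\oplus({\bf 1},{\bf 3},{\bf 1})\oplus({\bf 1},{\bf 1},{\bf 35})\oplus({\bf 1},{\bf 2},{\bf 20})
\oplus\left[({\bf 3},{\bf 2},{\bf 6})\oplus(\bar{\bf 3},{\bf 1},{\bf 15})\oplus{\rm c.c.}\right].
\end{equation}
Thus $\rho(\Gamma)\subset SU(6)$, and we can write $\sigma_p=\diag(\zeta^{x_1},\dots,\zeta^{x_6})$ with $\sum_i x_i\equiv0$ mod $m$. The components of the ${\bf 15}$ have degrees $x_i+x_j$.

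We take $T$ in $SU(3)_C$. For $X$ in $SU(3)_C$, Eq.~(\ref{cond}) gives
\begin{equation}
\sum_{i<j}\mu(x_i+x_j)=2N_p~.
\label{cubic}
\end{equation}
For traceless $X=\diag(t_1,\dots,t_6)$, it gives $\sum_iC_it_i=0$, where
\begin{equation}
C_i=2\mu(x_i)+\sum_{j\neq i}\mu(x_i+x_j)~.
\end{equation}
So the $C_i$ are all equal. Their sum is $6N_p$ by Eq.~(\ref{cubic}), and hence $C_i=N_p$. Let $d_x$ be the number of indices $i$ with $x_i=x$, so that $\sum_xd_x=6$. We obtain
\begin{equation}
N_p-\sum_yd_y\,\mu(x+y)=2\mu(x)-\mu(2x)\qquad{\rm whenever}~d_x>0~.
\label{master}
\end{equation}
These equations are symmetric under $x\to-x$, which reverses the sign of $N_p$. So we may assume $N_p\ge0$. With $\omega=e^{2\pi i/3}$, we define
\begin{equation}
\tau=\diag(\omega,\omega,\omega,1,1,1)~,\qquad \tau_4=\diag(i,i,i,i,1,1)~.
\end{equation}
These elements generate the centres of regular $SU(3)$ and $SU(4)$ subgroups. They break $E_8$ to $E_6\times SU(3)_F$ and to $SO(10)\times SU(4)$, respectively. The twist $\tau$ multiplies the $({\bf 27},{\bf 3})$ by $\omega$, and $\tau_4$ multiplies the $({\bf 16},{\bf 4})$ by $i$. In the rest of this subsection, equalities of twists are understood up to conjugation in $SU(6)$.\\

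I. $(m,a)=(3,1)$.\\

For $x=1$, Eq.~(\ref{master}) reads $2d_1-d_0-d_2=3$, {\it i.e.}, $d_1=3$. So $d_1$ is 0 or 3, and the same holds for $d_2$.

Suppose that $d_1=d_2=3$, and take $X=\diag(1,1,1,-1,-1,-1)$. The degree of a state is then its $X$ charge mod 3. The weak doublets have charges $\pm1$ and $\pm3$, so all those in $\g_1$ have charge $+1$. This violates Eq.~(\ref{cond}) with $T$ in $SU(2)_L$. Therefore $\sigma_p$ is $1$ or $\tau^{\pm1}$, with $N_p=0$ or $\pm3$.\\

II. $(m,a)=(4,1)$.\\

Suppose that $N_p=d_1-d_3>0$. The equation for $x=2$ would give $2N_p=0$, so $d_2=0$. The equation for $x=1$ is $d_1+d_2-d_0-d_3=2$, so $d_1=4$. The equation for $x=3$ would likewise give $d_3=4$, so $d_3=0$. Thus $\sigma_p=\tau_4$ and $N_p=4$.\\

III. $(m,a)=(6,1)$.\\

Here $N_p=d_1-d_5$, and the equations are
\begin{gather}
x=1:~N_p+d_4-d_0=2~,\qquad x=2:~N_p+d_3-d_5=0~,\nonumber\\
x=3:~N_p+d_2-d_4=0~,\qquad x=4:~N_p+d_1-d_3=0~,\\
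x=5:~N_p+d_0-d_2=-2~.\nonumber
\end{gather}
Suppose that $d_1>0$. If also $d_4>0$, the equations for $x=4,3,1$ give in turn $d_3=N_p+d_1>0$, $d_4=N_p+d_2$ and $d_0=2N_p+d_2-2$. Then $\sum_xd_x=3(N_p+d_1+d_2)-2$, which cannot be 6.

So $d_4=0$ and $N_p=d_0+2\ge2$. The equation for $x=3$ cannot hold, so $d_3=0$. If $d_5>0$, then $d_2=2N_p\ge4$ and $d_1\ge3$, which is too many. So $d_5=0$, and the equation for $x=2$ shows that $d_2=0$. This leaves $d_1=4$ and $d_0=2$, which contradicts $\sum_i x_i\equiv0$ mod 6.

Therefore $d_1=d_5=0$ and $N_p=0$. The equations for $x=2$ and $x=4$ now show that $d_3=0$ unless $d_2=d_4=0$. In short, $N_p=0$, and either $\sigma_p^3=1$ or $\sigma_p^2=1$.\\

IV. $(m,a)=(6,2)$.\\

Suppose that $N_p=d_1+d_2-d_4-d_5>0$. The equation for $x=3$ would give $2N_p=0$, so $d_3=0$. The other equations are
\begin{gather}
x=1:~d_2-d_0-d_5=1~,\qquad x=2:~d_1+2d_2-d_0-d_4-2d_5=3~,\nonumber\\
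x=5:~d_4-d_0-d_1=1~,\qquad x=4:~d_5+2d_4-d_0-d_2-2d_1=3~.
\end{gather}
So $d_1>0$ implies $d_2>0$, and $d_5>0$ implies $d_4>0$. In particular, $d_2>0$.

If $d_4>0$, we add the equations for $x=2$ and $x=4$, and get $d_2+d_4-2d_0-d_1-d_5=6$. This forces $d_2+d_4=6$, and then $d_2=d_4=3$ and $N_p=0$. So $d_4=d_5=0$, and the equation for $x=2$ becomes $2d_1+3d_2=9$. The solution $(d_0,d_1,d_2)=(2,3,1)$ violates the equation for $x=1$. The only other solution is $(3,0,3)$. Thus $\sigma_p=\tau$ and $N_p=3$.

\subsection{Combining the Fixed Points}

We now assume $N_F\neq0$, so that $G=E_8$, and use Eq.~(\ref{NF}). A point of order two has $a=0$ and does not contribute. This excludes $T^2/Z_2$. On $T^2/Z_4$, each of the two points of order four contributes $0$ or $\pm4$, so $|N_F|=4$ or 8. The other two orbifolds are more constrained.\\

I. $T^2/Z_3$.\\

At least one $\sigma_p$ is conjugate to $\tau^{\pm1}$, and so has only two distinct eigenvalues. By (F), $\rho$ contains no 3-dimensional irreducible representation. Hence all the $\sigma_p$ commute.

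A point has $a=1$ exactly when $r(\gamma_p)=\omega^{-1}{\bf 1}$. If this holds at two points, it holds at the third, because $\gamma_1\gamma_2\gamma_3=1$. So the number of such points is one or three.

Suppose there are three. If one $\sigma_p$ is trivial, the other two are inverse to each other and $N_F=0$. Otherwise, two points have the same $N_p$, say $N_1=N_2=3$. Let the $\omega$-eigenspaces of $\sigma_1$ and $\sigma_2$ intersect in $s$ dimensions. Then $\sigma_3^{-1}=\sigma_1\sigma_2$ has the eigenvalues $\omega^2,\omega,1$ with multiplicities $s,6-2s,s$. This is an allowed twist only for $s=3$. So $\sigma_1=\sigma_2=\sigma_3$, and $|N_F|=9$.

Suppose there is one, say $p=1$. Then $|N_F|=3$ and $\sigma_1=\tau^{\pm1}$. The matrix $r(\gamma_2)$ has $a=0$, so its eigenvalues are $1$ and $\omega$. These are the backgrounds in Eq.~(\ref{modelII}) below.\\

II. $T^2/Z_6$.\\

Every character of $\Gamma$ is now a power of $\kappa$. So an abelian representation is trivial on translations, and takes the same value on $\gamma_2$ and $\gamma_1^2$.

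Suppose that the point of order six contributes. Then $(a,b)=(2,3)$ and $\sigma_1=\tau^{\pm1}$. Neither $r(\gamma_1)$ nor $\sigma_1$ has two opposite eigenvalues or three distinct eigenvalues. By (F), both $r$ and $\rho$ are abelian, and $r$ is given by Eq.~(\ref{rk}) with $k=1$. Then $r(\gamma_2)=r(\gamma_1)^2$ has an eigenvalue 1, and the point of order three does not contribute.

Suppose instead that the point of order three contributes. Then $r(\gamma_2)=\omega^{-1}{\bf 1}$ and $\sigma_2=\tau^{\pm1}$. Since $\gamma_1$ and $\gamma_2$ generate $\Gamma$, $r$ is abelian. From $r(\gamma_1)^2=\omega^{-1}{\bf 1}$ we get $(a,b)=(1,4)$ at the point of order six, {\it i.e.}, $k=0$. By case III of Section 3.2, this point does not contribute, and $\sigma_1^2=1$ or $\sigma_1^3=1$.

If $\sigma_1^2=1$, the relation $(\sigma_1\sigma_2)^2=1$ makes $\sigma_2$ conjugate to $\sigma_2^{-1}$ in $SU(6)$, which is false. So $\sigma_1^3=1$, and (F) excludes irreducible representations of dimensions 2 and 6 from $\rho$. Dimension 3 is excluded too, because $\gamma_2$ would have three distinct eigenvalues. Thus $\rho$ is abelian and $\sigma_1=\sigma_2^{-1}$.

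In both cases $|N_F|=3$, and the background is given by Eq.~(\ref{modelI}) below.\\

This proves the restrictions in the Theorem. It remains to compute the three-family spectra, and to show that every value in Eq.~(\ref{main}) is realized.

\section{${\cal N}=(1,1)$ Supersymmetric $E_8$ Models with Three Families}

Under $E_6\times SU(3)_F$, we have
\begin{equation}
{\bf 248}=({\bf 78},{\bf 1})\oplus({\bf 1},{\bf 8})\oplus({\bf 27},{\bf 3})\oplus(\overline{\bf 27},\bar{\bf 3})~.
\end{equation}
The twist $\tau$ acts on the four terms as $1$, $1$, $\omega$ and $\omega^2$. With the usual hypercharge in $E_6$, each ${\bf 27}$ contains one family, a vector-like ${\bf 5}\oplus\bar{\bf 5}$ and two singlets.

\subsection{Model I}

Model I is defined on $T^2/Z_6$ without Wilson lines. The matrix $r$ is given by Eq.~(\ref{rk}), and there are two versions:
\begin{equation}
k=1:~\rho(\gamma_1)=\tau~,\qquad\qquad k=0:~\rho(\gamma_1)=\tau^{-1}~.
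\label{modelI}
\end{equation}

I. Zero Modes.\\

The unbroken gauge group is $E_6\times SU(3)_F$, and only even degrees occur at the point of order six. For $k=1$, the zero modes of $\Sigma_1$, $\Sigma_2$, $\Sigma_3$ lie in $\g_1$, $\g_2$, $\g_3$, and $\g_2=({\bf 27},{\bf 3})$. For $k=0$, they lie in $\g_1$, $\g_1$, $\g_4$, and $\g_4=({\bf 27},{\bf 3})$. In both versions there is exactly one $({\bf 27},{\bf 3})$, and no other chiral zero mode.\\

II. Anomaly Cancellations.\\

By Eq.~(\ref{local}), only one fixed point is anomalous. It is the point of order six for $k=1$, and the point of order three for $k=0$. There $M_p=({\bf 27},{\bf 3})$. Since $G_p$ is semisimple and $E_6$ has no cubic invariant in its Lie algebra, the only anomaly is $[SU(3)_F]^3$. It equals that of 27 triplets.

The decuplet of $SU(3)$ also has anomaly 27. So we put one chiral multiplet
\begin{equation}
\Phi^{ijk}\sim({\bf 1},\overline{\bf 10})
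\end{equation}
on this 3-brane, and the gauge anomalies vanish at every fixed point. Neither a Green-Schwarz mechanism nor an anomaly inflow between the 3-branes is needed. This is the smallest possible choice. The group $G_p$ is really $(E_6\times SU(3)_F)/Z_3$, so an $E_6$ singlet must have zero triality, and the decuplet is the smallest complex representation of this kind.

The massless spectrum is the one found in Ref.~\cite{BBK}. In that model, however, the anomaly of the zero modes is shared equally by three fixed points, so a single decuplet cancels only the sum.\\

III. Flavour Symmetry and Yukawa Couplings.\\

The field $\Sigma_1$ transforms inhomogeneously under gauge transformations, which obstructs brane couplings of its zero modes~\cite{GLMS}. In Model I no family lies in $\Sigma_1$. So all three families can appear in the brane superpotential
\begin{equation}
W=\frac{1}{M_*}\,\Phi^{ijk}\,d_{ABC}\,{\bf 27}^A_i\,{\bf 27}^B_j\,{\bf 27}^C_k~,
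\end{equation}
where $d_{ABC}$ is the invariant symmetric tensor of the ${\bf 27}$, and the volume factor is absorbed in $M_*$. The multiplet required by anomaly cancellation is therefore a flavon.

Consider the VEV $\Phi^{111}=\Phi^{222}=\Phi^{333}=v$ and $\Phi^{123}=v'$. It preserves the group $\Delta(27)$ generated by the cyclic permutation and $\diag(1,\omega,\omega^2)$~\cite{Luhn}. The D-term is a traceless matrix which commutes with this irreducible group, so it vanishes. No generator of $SU(3)_F$ annihilates the VEV when $v'=0$ and $v\neq0$. Hence $SU(3)_F$ is broken to a finite group for generic $v$ and $v'$.

If a light Higgs doublet has the components $h_k$ in ${\bf 27}_k$, its Yukawa matrix is
\begin{equation}
Y\propto\begin{pmatrix}vh_1&v'h_3&v'h_2\\ v'h_3&vh_2&v'h_1\\ v'h_2&v'h_1&vh_3\end{pmatrix}.
\end{equation}
For $v'=0$ the three eigenvalues are independent, so a hierarchy is allowed.

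\subsection{Model II}

Model II is defined on $T^2/Z_3$ by
\begin{equation}
r(\gamma_1)=\omega^{-1}{\bf 1}~,\quad r(\gamma_2)=\diag(1,\omega)~,\quad
\rho(\gamma_1)=\tau~,\quad \rho(\gamma_2)=\sigma~,
\label{modelII}
\end{equation}
where $\sigma$ is any element of $SU(6)$ which commutes with $\tau$ and satisfies $\sigma^3=1$. Since $r(\gamma_1)\neq r(\gamma_2)$, there is a Wilson line in the $R$ symmetry. Section 3.3 shows that it is necessary: with the twist in Eq.~(\ref{rk}), assumptions (A) and (B) allow only zero or nine families on $T^2/Z_3$.\\

I. Zero Modes.\\

The unbroken gauge group is the centralizer of $\sigma$ in $E_6\times SU(3)_F$. Invariance under $\gamma_1$ restricts the zero modes of all three $\Sigma_i$ to the $({\bf 27},{\bf 3})$. Invariance under $\gamma_2$ keeps a component in $\Sigma_1$, $\Sigma_2$ or $\Sigma_3$ if its $\sigma$ eigenvalue is $\omega$, $1$ or $\omega^2$, respectively. So every component of the $({\bf 27},{\bf 3})$ appears exactly once, whatever $\sigma$ is.\\

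II. Anomaly Cancellations.\\

The points $p=2,3$ have $a=0$, and are free of anomalies. At $p=1$, the gauge group is $E_6\times SU(3)_F$ and $M_1=({\bf 27},{\bf 3})$. So the same multiplet $\Phi$ cancels all the gauge anomalies, including those of any unbroken $U(1)$.\\

III. Yukawa Couplings.\\

The freedom in $\sigma$ can be used to break $E_6$, and to obtain useful Yukawa couplings from the bulk. Under $SU(3)_C\times SU(3)_L\times SU(3)_R$, we write
\begin{equation}
{\bf 27}=Q({\bf 3},\bar{\bf 3},{\bf 1})\oplus L({\bf 1},{\bf 3},\bar{\bf 3})\oplus Q^c(\bar{\bf 3},{\bf 1},{\bf 3})~.
\end{equation}
Let $t$ be the central element of $SU(3)_C$ which multiplies $Q$, $L$, $Q^c$ by $\omega$, $1$, $\omega^2$. Let $u\in SU(3)_F$ multiply the flavour $j\in Z_3$ by $\omega^j$. For $\sigma=tu$, the unbroken gauge group is $SU(3)_C\times SU(3)_L\times SU(3)_R\times U(1)^2$.

On the zero modes, the bulk superpotential is proportional to
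\begin{equation}
d_{ABC}\,\epsilon^{ijk}\,\Sigma^A_{1i}\Sigma^B_{2j}\Sigma^C_{3k}~,
\end{equation}
and $d_{ABC}$ contains the couplings $QLQ^c$, $Q^3$, $L^3$ and $(Q^c)^3$. A term needs three different flavours and three different $\sigma$ eigenvalues. The fields $Q_i$, $L_j$, $Q^c_k$ have the eigenvalues $\omega^{i+1}$, $\omega^j$, $\omega^{k-1}$. For $(i,k)=(j+1,j-1)$ these are all different, while for $(i,k)=(j-1,j+1)$ they are all equal. So only the first choice survives.

All the non-zero structure constants between root vectors of $E_8$ have the same modulus, and the corresponding Yukawa coupling is the gauge coupling $g$~\cite{GLMS}. After relabelling the flavours of $Q$ and $Q^c$, we obtain, up to signs,
\begin{equation}
W=g\left(\sum_{j=1}^3Q_jL_jQ^c_j+Q_1Q_2Q_3+L_1L_2L_3+Q^c_1Q^c_2Q^c_3\right).
\label{WII}
\end{equation}
If the light up-type Higgs doublet has the components $h_j$ in $L_j$, then $Y_u=g\,\diag(h_1,h_2,h_3)$. When it lies in one $L_j$, this matrix has rank one and $y_t=g$ at the compactification scale. In contrast, the bulk Yukawa matrix of the $SU(8)$ model is antisymmetric and has two degenerate eigenvalues~\cite{GLMS}.

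The use of the trinification subgroup to obtain hierarchical bulk couplings goes back to Ref.~\cite{MN}, where 8- and 10-dimensional orbifolds were considered. Model II realizes it in six dimensions, with the anomalies cancelled at each fixed point.

\section{Comments on the Models with More Families}

Nine families are obtained on $T^2/Z_3$ from $r(\gamma_p)=\omega^{-1}{\bf 1}$ and $\sigma_p=\tau$ at all three points. Each point carries one $({\bf 1},\overline{\bf 10})$.

On $T^2/Z_4$, we take $\sigma_1=\sigma_2=\tau_4$ and $r(\gamma_1)=\diag(-i,-1)$. The choice $r(\gamma_2)=r(\gamma_1)$ gives $N_F=8$, and the choice $r(\gamma_2)=\diag(i,1)$ gives $N_F=4$. At each anomalous point, $M_p=({\bf 16},{\bf 4})$ has an $[SU(4)]^3$ anomaly equal to 16. It is cancelled by the $SO(10)$ singlets $\overline{\bf 35}\oplus{\bf 45}\oplus{\bf 45}$, whose anomalies are $-112$, $48$ and $48$. We use these representations because they are neutral under the centre of $SU(4)$. Four-family models with $SU(4)$ flavour symmetry on higher-dimensional orbifolds were studied in Ref.~\cite{Mimura}. This completes the proof of the Theorem.

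Supersymmetric QCD with $N_F$ families is asymptotically free only if $9-2N_F>0$. This excludes eight and nine families. The only remaining alternative to three is four families on $T^2/Z_4$.

\section{Discussions and Conclusions}

We have shown that gauge-fermion unification in six dimensions is almost unique if the anomalies at the fixed points are cancelled by colour and weak singlets. The bulk gauge group must be $E_8$, and the number of families is 3, 4, 8 or 9. On $T^2/Z_6$ it must be three, and the unbroken gauge group must be $E_6\times SU(3)_F$. This realizes the gauged $SU(3)$ flavour symmetry suggested at the end of Ref.~\cite{Li}. In every three-family model, one brane decuplet cancels all the gauge anomalies.

The assumptions are essential to the statement. If (B) is dropped, other gauge groups become possible, as the models of Refs.~\cite{Li,GLMS} show. We have not considered higher-level embeddings or magnetic fluxes. Also, gravity is not dynamical here, and the $R$ symmetry is global, so we have not imposed the cancellation of its anomalies.

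We have not constructed the Higgs sector which breaks the gauge symmetry down to that of the Standard Model, nor fitted the fermion masses and mixings. Vector-like brane fields can be added for this purpose without changing any of our anomaly results. In Model II, they must also lift the degeneracy of two lepton masses caused by the $L_1L_2L_3$ term in Eq.~(\ref{WII}). In addition, they must suppress the proton decay mediated by the colour triplets, a problem emphasized in Ref.~\cite{Mimura}. These questions deserve further study.

\end{document}
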